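\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\modal}{{\bigcirc}}
\newcommand{\dia}{{\lozenge}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
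\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator*{\colim}{colim}

\title[Joins of modalities and hypercompletion]{Joins of modalities and hypercompletion\\ in homotopy type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rijke, Shulman and Spitters constructed the join of two modalities under a disjointness hypothesis. They left open the construction of general joins and of hypercompletion. We replace disjointness by the exact condition under which their fracture square computes the join, and we construct the joint reflection of any truncated type for any small family of lex modalities. Our main theorem is that the two general constructions are impossible. Homotopy type theory with W-types, pushouts and localizations, without resizing or choice axioms, proves neither that two topological modalities have a join nor that hypercompletion exists.
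\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A \emph{modality} in homotopy type theory reflects a universe onto a class of modal types. The $n$-truncations are the basic examples, and the left exact, or \emph{lex}, modalities are the internal form of subtoposes. Modalities are ordered by inclusion of their modal types, and the two lattice operations behave very differently. A meet of accessible modalities is presented by pooling their generators, so a higher inductive type constructs it \cite[Theorem 3.29]{RSS}. A join should correspond to intersecting the classes of connected types, and there is no evident way to find generators for an intersection. In a Grothendieck $\infty$-topos they come from a cardinality argument that is not available internally.

Two kinds of join have received attention. The fracture and gluing theorem of Rijke, Shulman and Spitters \cite[Theorem 3.50]{RSS} constructs $\modal\vee\dia$ when $\dia$ is lex and every $\dia$-modal type is $\modal$-connected. Uemura \cite{Uem} showed that this join is accessible when both modalities are lex and accessible. He also raised the question whether a general join can be presented by the pairwise joins of suitable generators, an operation studied for $\infty$-toposes in \cite{ABFJ3}. The other example is \emph{hypercompletion}, the join of all the truncations. Its existence was left open in \cite[\S3.1]{RSS}. Milner \cite{Mil}, building on Anel and Barton \cite{AB}, has constructed it from forms of countable choice.

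In \S\ref{sec:joins} we extend the constructive side. The fracture square computes $\modal\vee\dia$ if and only if $\dia$ preserves $\modal$-connected types (Theorem~\ref{thm:fracture}). For an arbitrary small family of lex modalities, finitely many fractures produce the required reflection of any truncated type (Theorem~\ref{thm:truncated}).

One would like to remove the remaining hypotheses. Our main result, Theorem~\ref{thm:main}, is that this cannot be done. \emph{There is a model in which two topological modalities have no join and hypercompletion does not exist.} Both existence statements are therefore independent of homotopy type theory. In particular, some additional axiom is needed in Milner's theorem, and no choice of generators in Uemura's question can be proved to work in general.

The idea is to find a functor between $\infty$-toposes that preserves all the type formers on a universe but does not preserve hypercompleteness. We first build very long towers $\cdots\to X_1\to X_0$ whose terms are alternately connected for two topological modalities, although no map $X_\alpha\to X_0$ is constant. After a change of topos that makes the terms compact, we freely adjoin the limit $M$ of such a tower. The type formers do not notice this extension. But $M$ is connected for both modalities and maps nontrivially to $X_0$. Gluing the old topos to the new one gives the countermodel.

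Several ingredients have precedents. The hypothesis of Theorem~\ref{thm:fracture} is familiar from fracture squares of spectra \cite{Bau}. Transfinite localization towers go back to Dror and Dwyer \cite{DD}. Toposes built on pro-objects appear in \cite{BS}, completeness results like Lemma~\ref{lem:compact} in \cite{DL}, and glued models of univalence in \cite{Shu15}. The categorical facts that we need are proved in Appendix~\ref{sec:descent}.

We use the notation of \cite{Book,RSS}. By \emph{homotopy type theory} we mean Martin-L\"of type theory with $\Sigma$-, $\Pi$- and identity types, finite sums, natural numbers, W-types, pushouts, localizations at small families of maps, and a sequence of univalent universes closed under all of these. We assume neither choice nor propositional resizing, and we do not settle whether resizing would restore either construction. The passage from $\infty$-toposes to syntax is that of Shulman \cite{Shu19}, with its usual reliance on initiality. Accordingly, closure of a universe under W-types and higher inductive types is understood up to equivalence. Our metatheory is ZFC with arbitrarily large inaccessible cardinals.

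\section{Constructing joins}\label{sec:joins}

In this section we work in type theory, in a fixed universe $\UU$. We first recall what we need from \cite[\S1.3, \S2.3, \S\S3.1--3.2]{RSS}.

Let $\modal$ be a modality with unit $\eta$. A type $A$ is \textbf{$\modal$-connected} if $\modal A$ is contractible. Equivalently, every modal $Z$ is \textbf{$A$-null}, meaning that $Z\to(A\to Z)$ is an equivalence. A map is connected, or modal, if its fibers are. Connected maps include the units, are inverted by $\modal$, and are left orthogonal to modal maps. Modal types are closed under $\Sigma$, $\Pi$ and identity types, and $\modal$ preserves propositions.

The modality is \textbf{lex} if identity types of connected types are connected. It then preserves pullbacks and $n$-types, and every map that it inverts is connected. Nullification at a small family of types is a modality, called \textbf{accessible}. It is lex if the family is closed under identity types (see \cite{ABFJ1} and \cite[Remark 3.23]{RSS}). It is also lex if the family consists of propositions, and is then called \textbf{topological}.

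We write $\modal\le\dia$ if every $\modal$-modal type is $\dia$-modal. In that case $\modal$ inverts the units of $\dia$. This orders the reflective subuniverses, the modalities and the lex modalities, giving posets $\mathsf{RSU}\supseteq\mathsf{Mdl}\supseteq\mathsf{Lex}$. A reflective subuniverse that inverts exactly the maps inverted by every member of a family is the join of that family in $\mathsf{RSU}$, called its \textbf{canonical join} \cite[Theorem 3.25]{RSS}.

\subsection{Joint reflections}

Let $(\modal_i)_{i:I}$ be a family of lex modalities, with $I:\UU$.

\begin{defn}
A type is \textbf{jointly connected} if it is $\modal_i$-connected for all $i$. It is \textbf{jointly modal} if it is $A$-null for all jointly connected $A:\UU$. A \textbf{joint reflection} of $X$ is a map $X\to Y$ in $\UU$ with jointly connected fibers and jointly modal codomain.
\end{defn}

Every $\modal_i$-modal type is jointly modal. Like any class of null types, the jointly modal types are closed under $\Sigma$ and $\Pi$.

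\begin{lemma}\label{lem:joint}
If every type has a joint reflection, then the jointly modal types form a lex modality, which is the canonical join of the $\modal_i$.
\end{lemma}
\begin{proof}
For a joint reflection $e:X\to Y$ and a jointly modal $Z$ we have
\[ (X\to Z)\simeq \textstyle\prod_{y:Y}(\fib_e(y)\to Z)\simeq (Y\to Z). \]
So we have a $\Sigma$-closed reflective subuniverse, that is, a modality. A type $A$ is connected for it just when $A\to 1$ is a joint reflection, that is, when $A$ is jointly connected. Such types are closed under identity types, so the modality is lex. It is the canonical join because a lex modality inverts exactly its connected maps.
\end{proof}

\subsection{A fracture theorem without disjointness}

\begin{thm}\label{thm:fracture}
Let $\modal$ be a modality and $\dia$ a lex modality, and put $\JJ X:=\modal X\times_{\dia\modal X}\dia X$. The following are equivalent.
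\begin{enumerate}
\item $\dia$ takes $\modal$-connected types to $\modal$-connected types.
\item The maps $X\to\JJ X$ are the units of a canonical join $\modal\vee\dia$.
\end{enumerate}
When they hold, $Y$ is modal for the join if and only if $Y\to\modal Y$ is $\dia$-modal. If $\modal$ is also lex, then so is the join.
\end{thm}
\begin{proof}
Write $\eta:X\to\modal X$ for the unit. Since $\dia$ preserves fibers,
\[ \JJ X\simeq\textstyle\sum_{z:\modal X}\dia\,\fib_\eta(z), \]
and $X\to\JJ X$ is fiberwise the unit of $\dia$. It is therefore inverted by $\dia$.

Assume (i), and call $Y$ \emph{good} if $Y\to\modal Y$ is $\dia$-modal. The fibers of $\JJ X\to\modal X$ are $\modal$-connected, so this map is the $\modal$-unit of $\JJ X$. Hence $\JJ X$ is good, and $X\to\JJ X$ is also inverted by $\modal$.

Suppose that $f:A\to B$ is inverted by both modalities and that $Y$ is good. Then $f$ is $\dia$-connected, hence left orthogonal to $Y\to\modal Y$. Thus $(B\to Y)\to(A\to Y)$ is a pullback of the equivalence $(B\to\modal Y)\to(A\to\modal Y)$. It follows that $\JJ$ is a reflector onto the good types and that it inverts every such $f$. Conversely, a map inverted by $\JJ$ is inverted by $\modal$ and $\dia$, since the units of $\JJ$ are. This proves (ii). If $\modal$ is lex, then $X\to\JJ X$ is a joint reflection, and Lemma~\ref{lem:joint} applies.

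Assume (ii). If $X$ is $\modal$-connected, then $\JJ X\simeq\dia X$. So $\modal$ inverts $X\to\dia X$, and $\dia X$ is $\modal$-connected.
\end{proof}

The disjointness hypothesis of \cite[Theorem 3.50]{RSS} says that $\dia X$ is $\modal$-connected for \emph{every} $X$. Condition (i) also holds, for instance, whenever $\modal\dia\simeq\dia\modal$.

\subsection{Truncated types}

\begin{thm}\label{thm:truncated}
Let $(\modal_i)_{i:I}$ be a small family of lex modalities. If every $\modal_iX$ is an $n$-type, then $X$ has a joint reflection. In particular, every $n$-type has one.
\end{thm}
\begin{proof}
We construct the reflection by induction on $n$, for all $X$ at once. For $n=-2$ take $X\to 1$. For $n\ge-1$, let $u:X\to Y:=\prod_{i:I}\modal_iX$ be given by the units. The type $Y$ is a jointly modal $n$-type.

The projection $Y\to\modal_iX$ induces a retraction $\rho$ of $\modal_iu:\modal_iX\to\modal_iY$. The fibers of a section of $\rho$ are identity types of fibers of $\rho$. Since $\rho$ is a map between $n$-types, the fibers of $\modal_iu$ are $(n-1)$-types. By left exactness, each $\modal_i\fib_u(y)$ is an $(n-1)$-type. The induction hypothesis gives joint reflections $\fib_u(y)\to R(y)$, and then $X\to\sum_{y:Y}R(y)$ is a joint reflection.
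\end{proof}

\subsection{Covering pairs}

Call two families $P:I\to\Prop$ and $Q:I'\to\Prop$ a \textbf{covering pair} if $P(i)\vee Q(j)$ for all $i$ and $j$. Our counterexample will be of this form. From now on $\modal$ and $\dia$ denote the nullifications at $P$ and $Q$.

\begin{lemma}\label{lem:cover}
For a covering pair, every type that is both $\modal$-connected and $\dia$-connected is $\infty$-connected. Hence every map inverted by both modalities is $\infty$-connected.
\end{lemma}
\begin{proof}
Let $A$ be jointly connected and put $R:=\|A\|_{-1}$. The proposition $\modal R$ receives a map from $\modal A\simeq1$, so $R$ is $\modal$-connected. Likewise it is $\dia$-connected.

For each $j$, the proposition $R\vee Q(j)$ is $\modal$-modal: if $P(i)$ implies it, then it follows from $P(i)\vee Q(j)$. So $R\to R\vee Q(j)$ extends to $\modal R\simeq 1$, and $R\vee Q(j)$ holds. Thus $Q(j)\to R$ implies $R$, which says that $R$ is $\dia$-modal. Being also $\dia$-connected, $R$ holds.

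So every jointly connected type is merely inhabited. Its identity types are again jointly connected, so by induction it is $n$-connected for all $n$.
\end{proof}

\begin{lemma}\label{lem:concentrated}
Let $U$ be a proposition, $u:U\to I$ a map, and $X$ a pointed type. Suppose that $P(u(t))$ implies that $X$ is contractible, for each $t:U$, and that $1\sqcup_U(U\times X)\to X$ is an equivalence. Then $X$ is $\modal$-connected.
\end{lemma}
\begin{proof}
For $\modal$-modal $Z$, the pushout gives
\[ (X\to Z)\simeq\textstyle\sum_{z:Z}\bigl(U\to(X\to_*(Z,z))\bigr). \]
Let $t:U$. Contractibility of the type $X\to_*(Z,z)$ of pointed maps is a modal proposition. It follows from the connected proposition $P(u(t))$, and so it holds. Therefore $Z$ is $X$-null.
\end{proof}

\section{Joins that do not exist}\label{sec:model}

From now on, \emph{topos} means Grothendieck $\infty$-topos. A \textbf{universe} in a topos is the class of pullbacks of a univalent map. We call it \textbf{closed} if it contains the equivalences and the maps $\emptyset\to1$ and $\mathbb N\to1$, and is closed under composition, diagonals, dependent products, and fiberwise sums, pushouts, W-types and localizations.

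\begin{thm}\label{thm:main}
There are a topos $\cH$, a closed universe $\cW$ in $\cH$, and a $\cW$-small covering pair, with topological modalities $\modal$ and $\dia$ on $\cW$, such that none of the following statements is valid in $\cH$.
\begin{enumerate}
\item $\modal$ and $\dia$ have a join.
\item The $n$-truncation modalities on $\cW$ have a join.
\item The hypercomplete types of $\cW$ form a reflective subuniverse.
\end{enumerate}
In \textup{(i)} and \textup{(ii)} a join means a least upper bound, canonical or not, in any one of $\mathsf{RSU}$, $\mathsf{Mdl}$, $\mathsf{Lex}$, or their subposets of accessible elements.
\end{thm}

As in \cite{RSS}, a type is \emph{hypercomplete} if it is local for all $\infty$-connected maps in the universe. We also call a topos hypercomplete if all its $\infty$-connected maps are invertible.

We will use \emph{Artin gluing} twice. If $\Phi:\mathcal X\to\mathcal Y$ is an accessible left exact functor between toposes, then the triples $(X,Y,Y\to\Phi X)$ form a topos, in which finite limits and all colimits are computed componentwise; see \cite[\S A.8]{HA} and \cite{Uem}.

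\subsection{Type formers as transfinite colimits}\label{sec:chains}

We recall the usual semantic constructions of W-types and localizations, because we need to control their lengths. The context is suppressed: one works in a slice, and everything is stable under pullback.

For a family $B\to A$, put $W^{(0)}=\emptyset$ and $W^{(\alpha+1)}=\sum_{a:A}(B(a)\to W^{(\alpha)})$, taking colimits at limit ordinals. If $W^{(\lambda)}\to W^{(\lambda+1)}$ is invertible, then $W^{(\lambda)}$ is the initial algebra, that is, the W-type, by Ad\'amek's argument \cite{Ada}.

For a family of maps $F_a:B(a)\to C(a)$, first enlarge the family to contain all iterated codiagonals of the $F_a$, multiplying the index type by $\mathbb N$. Restriction along a codiagonal is the diagonal of the original restriction map \cite[Lemma 2.11]{RSS}, so the local types do not change. Put $Y^{(0)}=Y$, take colimits at limit ordinals, and let $Y^{(\alpha+1)}$ be the pushout of
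\[ Y^{(\alpha)}\longleftarrow\textstyle\sum_{a:A}(B(a)\to Y^{(\alpha)})\times B(a)\longrightarrow\sum_{a:A}(B(a)\to Y^{(\alpha)})\times C(a). \]
Each $Y\to Y^{(\alpha)}$ induces an equivalence on maps into local types. So $Y^{(\lambda)}$ is the localization of $Y$ as soon as it is local.

We say that these chains \emph{stop at $\lambda$} if $W^{(\lambda)}\to W^{(\lambda+1)}$ is invertible, respectively if $Y^{(\lambda)}$ is local.

\begin{lemma}\label{lem:chains}
Let $\lambda$ be a regular cardinal.
\begin{enumerate}
\item Both chains stop at $\lambda$ if the topos is generated under colimits by $\lambda$-compact objects and the dependent product along $B\to A$ preserves $\lambda$-filtered colimits.
\item Suppose that a functor preserves finite limits, colimits of size at most $\lambda$, and dependent products along $B\to A$ and $C\to A$. Then it preserves the chains up to $\lambda$, and the property that they stop there.
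\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) and the case of W-types in (i) are immediate. For localization, let $c$ be $\lambda$-compact. A map $c\to\sum_a(B(a)\to Y^{(\lambda)})$ factors through some stage $\alpha<\lambda$, and so lifts to $\sum_a(C(a)\to Y^{(\alpha+1)})$. Thus $\Map(c,-)$ takes the restriction map to a map of spaces that is surjective on components. The same holds for its iterated diagonals, which are restriction maps for the codiagonals. Such a map of spaces is an equivalence.
\end{proof}

A map is \emph{relatively $\nu$-compact} if its pullback to each $\nu$-compact object is $\nu$-compact. For all sufficiently large inaccessible $\nu$, these maps form a universe \cite[\S6.1.6]{HTT}, which we call \textbf{standard}. It is closed, because for such $\nu$ an object is $\nu$-compact just when its spaces of sections over a fixed set of generators are $\nu$-small, and the chains stop before $\nu$.

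\subsection{Long towers}

A map is \textbf{constant} if it factors through $1$. A constant pointed map is also null as a pointed map: correct the homotopy by its value at the base point.

\begin{defn}\label{defn:tower}
A \textbf{stratified tower of length $\theta$}, for an ordinal $\theta\geq1$, consists of a hypercomplete topos $\cF$, a functor $X:\theta\op\to\cF_*$ into pointed objects, and subterminal objects $V_\alpha\le U_\alpha$ with $U_\alpha\le V_\beta$ for $\alpha<\beta<\theta$. We require that for all $\alpha<\theta$:
\begin{itemize}
\item[(a)] $V_\alpha\times X_\alpha\to V_\alpha$ is an equivalence;
\item[(b)] $1\sqcup_{U_\alpha}(U_\alpha\times X_\alpha)\to X_\alpha$ is an equivalence;
\item[(c)] $\Omega^nX_\alpha\to\Omega^nX_0$ is not constant, for any $n\ge0$.
\end{itemize}
\end{defn}

Conditions (a) and (b) say that $X_\alpha$ is concentrated on the stratum between $V_\alpha$ and $U_\alpha$.

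\begin{lemma}\label{lem:towers}
There are stratified towers of every length.
\end{lemma}
\begin{proof}
We use induction on $\theta$. For $\theta=1$ take the topos of spaces, with $V_0=\emptyset$, $U_0=1$ and $X_0=\prod_nK(\mathbb Z,n)$.

Let $\theta$ be a limit ordinal. For each $0<\zeta<\theta$ choose a tower of length $\zeta$, and extend it by $X_\alpha=V_\alpha=U_\alpha=1$ for $\zeta\le\alpha<\theta$. Take the product of all these toposes and their data. Condition (c) for $\alpha$ is witnessed in the factor $\zeta=\alpha+1$.

Now suppose given a tower of length $\theta$ in $\cF$. Put
\[ S_\gamma=\textstyle\prod_{n\ge0}\Omega^nX_\gamma,\qquad \Phi(Y)=\displaystyle\colim_{\gamma<\theta}\Map_\cF(S_\gamma,Y). \]
The functor $\Phi$ is accessible and left exact. Let $\cF'$ be its gluing, whose objects we write as pairs $(Y,Z)$, with $Z$ a space over $\Phi Y$. The two projections preserve $\infty$-connected maps and are jointly conservative, so $\cF'$ is hypercomplete. For a pointed $Y\in\cF$ and a pointed space $A$, the formula for mapping spaces in $\cF'$ gives a natural equivalence
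\[ \Map_*\bigl((1,A),(Y,1)\bigr)\simeq 1\times_{\Map_*(A,\Phi Y)}1\simeq\Map_*(A,\Omega\Phi Y). \tag{$*$} \]

For $\alpha<\theta$, set $X'_\alpha=(X_\alpha,1)$, $V'_\alpha=(V_\alpha,\emptyset)$ and $U'_\alpha=(U_\alpha,\emptyset)$. At the new index set
\[ X'_\theta=(1,A)\quad\text{with}\quad A=\lim_{\alpha<\theta}\Omega\Phi X_\alpha,\qquad V'_\theta=(1,\emptyset),\qquad U'_\theta=(1,1). \]
By $(*)$, the limit projections extend $X'$ to a functor on $(\theta+1)\op$. Conditions (a) and (b) hold componentwise, and (c) is inherited for $\alpha<\theta$.

Under $(*)$, the map $\Omega^nX'_\theta\to\Omega^nX'_0$ corresponds, up to reordering the loop coordinates, to the projection
\[ \Omega^nA=\lim_{\alpha<\theta}\Phi(\Omega^{n+1}X_\alpha)\longrightarrow\Phi(\Omega^{n+1}X_0). \]
The maps $S_\alpha\to\Omega^{n+1}X_\alpha$ are natural in $\alpha$, so they define a point of the domain. If its image lay in the component of the base point, then some composite $S_\gamma\to\Omega^{n+1}X_\gamma\to\Omega^{n+1}X_0$ would be constant. The first of these maps has a section, so this would contradict (c) in $\cF$. Hence (c) holds at $\theta$.
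\end{proof}

Fix an inaccessible cardinal $\kappa$ and a stratified tower of length $\kappa$ in a topos $\cF$. Define monomorphisms $P\to I$ and $Q\to I'$ by
\[ I=\coprod_{\alpha\text{ even}}U_\alpha,\quad P=\coprod_{\alpha\text{ even}}V_\alpha,\qquad I'=\coprod_{\alpha\text{ odd}}U_\alpha,\quad Q=\coprod_{\alpha\text{ odd}}V_\alpha. \]
They form a covering pair, because $U_\alpha\le V_\beta$ whenever $\alpha<\beta$. This condition says that $I\times I'$ is the pushout of $P\times I'$ and $I\times Q$ under $P\times Q$. So it is preserved by any functor that preserves finite limits and pushouts. We keep the names $P,Q,\modal,\dia$ for the resulting families and modalities in other toposes.

\subsection{Making the tower compact}

Choose a small full subcategory $\cF_0\subseteq\cF$ that contains $P,Q,I,I'$ and all the $X_\alpha,U_\alpha,V_\alpha$, and is closed under $\kappa$-small limits, countable colimits and dependent products. Put
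\[ \cG=\Ind_{\omega_1}(\cF_0). \]
By Theorem~\ref{thm:ind}, this is a topos, and $\cF_0\subseteq\cG$ preserves $\kappa$-small limits, countable colimits and dependent products.

In particular, (a) and (b) of Definition~\ref{defn:tower} persist in $\cG$, as do the identities $V_\alpha=U_\alpha\times_IP$ for even $\alpha$ and $V_\alpha=U_\alpha\times_{I'}Q$ for odd $\alpha$. Lemma~\ref{lem:concentrated} therefore shows that \emph{in $\cG$, the object $X_\alpha$ is $\modal$-connected for even $\alpha$ and $\dia$-connected for odd $\alpha$}.

The inclusion $\cF_0\subseteq\cF$ extends to a colimit-preserving functor $r:\cG\to\cF$. It is left exact, since finite diagrams in $\cG$ are $\omega_1$-filtered colimits of diagrams in $\cF_0$. So it preserves $\infty$-connected maps.

Let $\cC\subseteq\cG$ consist of the $\kappa$-compact objects. Thus $\cC$ is the closure of $\cF_0$ under $\kappa$-small colimits, and $\cG=\Ind_\kappa(\cC)$.

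\begin{lemma}\label{lem:compact}\leavevmode
\begin{enumerate}
\item $\cC$ is closed under $\kappa$-small limits in $\cG$.
\item For each map $f:A\to B$ in $\cC$ there is an uncountable regular $\lambda<\kappa$ such that $f_*:\cG_{/A}\to\cG_{/B}$ preserves $\lambda$-filtered colimits.
\item $\cC$ is closed under dependent products in $\cG$.
\item The relatively $\kappa$-compact maps form a closed universe in $\cG$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with an observation.
\begin{quote}
$(\dagger)$ Every finite diagram in $\cC$ is a retract of a colimit of diagrams in $\cF_0$, indexed by a $\kappa$-small $\omega_1$-filtered poset.
\end{quote}
Indeed, such a diagram is $\kappa$-compact in $\Fun(K,\cG)=\Ind_{\omega_1}\Fun(K,\cF_0)$, so it is a retract of a $\kappa$-small colimit of diagrams in $\cF_0$. Rewrite this colimit as one over the poset of countable subcomplexes of its indexing simplicial set. That poset is $\kappa$-small because $\kappa$ is inaccessible.

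(i) Pullbacks commute with filtered colimits, so $(\dagger)$ gives closure under pullbacks. Limits and $\omega_1$-filtered colimits in $\cG$ are computed pointwise in presheaves on $\cF_0$. In spaces, products distribute over filtered colimits, as one sees on homotopy groups. So for $c_{s,k}\in\cF_0$ and $\omega_1$-filtered posets $K_s$ we have
\[ \prod_{s\in S}\,\colim_{k\in K_s}c_{s,k}\;\simeq\colim_{(k_s)\in\prod_sK_s}\,\prod_{s\in S}c_{s,k_s}. \]
If $S$ and all the $K_s$ are $\kappa$-small, so is $\prod_sK_s$. With $(\dagger)$, this gives closure under $\kappa$-small products.

(ii) By $(\dagger)$, the map $f$ is a retract of a $\lambda$-small $\omega_1$-filtered colimit of maps $a_k\to b_k$ in $\cF_0$, for some uncountable regular $\lambda<\kappa$. For $c\in\cF_0$ and $c\to B$, the induced map $c\to\colim_kb_k$ factors through some $b_{k_0}$. Then $c\times_BA$ is a retract of $\colim_{k\ge k_0}c\times_{b_k}a_k$, and so is $\lambda$-compact. Thus $f^*$ takes a family of $\lambda$-compact generators to $\lambda$-compact objects, and its right adjoint preserves $\lambda$-filtered colimits.

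(iii) Let $Y\to A\xrightarrow{f}B$ lie in $\cC$. If $B=\colim_kB_k$, then $f_*Y$ is the colimit of its pullbacks to the $B_k$, and these are the dependent products of the pulled-back data. By (i), we may therefore assume $B\in\cF_0$. If $A=\colim_kA_k$, then $f_*Y$ is the limit over $B$ of the dependent products of $Y\times_AA_k$ along $A_k\to B$. By (i) again, we may assume $A\in\cF_0$. Now $f_*$ preserves objects of $\cF_0$, and it preserves $\omega_1$-filtered colimits because $f^*$ preserves objects of $\cF_0$. So $f_*Y\in\cC$ by $(\dagger)$.

(iv) By descent, the presheaf $c\mapsto(\cC_{/c})^{\simeq}$ on $\cC$ takes $\kappa$-small colimits to limits. It is thus an object $\UU_\kappa$ of $\cG$, and by descent again it classifies relatively $\kappa$-compact maps. Closure can be checked in $\kappa$-compact contexts. There it follows from (i) and (iii), since by (ii) and Lemma~\ref{lem:chains} the chains for W-types and localizations stop before $\kappa$.
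\end{proof}

\subsection{Adjoining the limit}

Let $\Pro_\kappa(\cC)=\Ind_\kappa(\cC\op)\op$, and let
\[ \Lambda:\Fun(\kappa\op,\cC)\to\Pro_\kappa(\cC) \]
take a tower to its limit. Choose a small full subcategory $\cD\subseteq\Pro_\kappa(\cC)$ that contains the image of $\Lambda$ and is closed under finite limits and $\kappa$-small colimits. Put
\[ \cE=\Ind_\kappa(\cD). \]
By Theorems~\ref{thm:pro} and~\ref{thm:ind}, $\cE$ is a topos, and $\Lambda$, regarded as a functor into $\cE$, preserves finite limits and $\kappa$-small colimits. The inclusion $\cC\subseteq\cD$ induces a fully faithful, left exact, colimit-preserving functor $p^*:\cG\to\cE$. Let
\[ M=\Lambda(X)\in\cE \]
be the limit of our tower.

\begin{lemma}\label{lem:limit}\leavevmode
\begin{enumerate}
\item $p^*$ preserves dependent products along relatively $\kappa$-compact maps.
\item $M$ is both $\modal$-connected and $\dia$-connected.
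\item If $X_0\to Y$ is an $\infty$-connected map in $\cG$ with $Y\in\cC$, then $p^*Y$ is not $M$-null.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f:A\to B$ lie in $\cC$, and let $(Y_\alpha)$ be a tower in $\cC_{/A}$. Any $T\in\cD_{/B}$ is a $\kappa$-cofiltered limit of objects $T_k\in\cC_{/B}$, and
\begin{align*}
\Map_{/B}(T,\Lambda f_*Y)&\simeq\lim_\alpha\colim_k\Map_{/B}(T_k,f_*Y_\alpha)\\
&\simeq\lim_\alpha\colim_k\Map_{/A}(f^*T_k,Y_\alpha)\simeq\Map_{/A}(f^*T,\Lambda Y).
\end{align*}
Both ends take colimits in $T$ to limits, so the equivalence extends to all $T\in\cE_{/B}$. Thus \emph{$\Lambda$ commutes with dependent products along maps of $\cC$}.

(i) Taking constant towers, we see that $p^*$ commutes with $f_*$ on $\cC_{/A}$. In both toposes $f^*$ preserves $\kappa$-compact objects, so $f_*$ preserves $\kappa$-filtered colimits. Hence $p^*$ commutes with $f_*$ on all of $\cG_{/A}$. For a general relatively $\kappa$-compact $f$, pull back to the $\kappa$-compact objects over its codomain, which cover it.

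(ii) By Lemma~\ref{lem:compact}(ii), there is one $\lambda<\kappa$ at which the chain for nullification at $P$ stops, for every object of $\cG$. This chain is functorial and stays in $\cC$ up to $\lambda$, so we may apply it levelwise to a tower. The even ordinals are cofinal in $\kappa$, and for even $\alpha$ we have $X_\alpha^{(\lambda)}=\modal X_\alpha\simeq1$. By Lemma~\ref{lem:chains}(ii),
\[ M^{(\lambda)}\simeq\Lambda(X^{(\lambda)})\simeq1, \]
so $M$ is $\modal$-connected. The odd ordinals give the same conclusion for $\dia$.

(iii) If $p^*Y$ were $M$-null, the composite $M\to p^*X_0\to p^*Y$ would be constant. Since
\[ \Map_\cE(M,p^*Y)\simeq\colim_{\alpha<\kappa}\Map_\cC(X_\alpha,Y) \]
and $p^*$ is fully faithful, some $X_\alpha\to X_0\to Y$ would be constant. Now apply $r$. The map $X_0\to rY$ is $\infty$-connected, hence invertible in the hypercomplete topos $\cF$. So $X_\alpha\to X_0$ would be constant in $\cF$, contrary to Definition~\ref{defn:tower}(c).
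\end{proof}

\subsection{The glued universe}

We have found an object $M$ that the old types fail to treat as contractible. It remains to build one universe that has only the old types globally, but contains $M$ locally.

Let $\cH$ be the gluing along the right adjoint of $p^*$. Its objects are pairs $(A,A')\in\cG\times\cE$ equipped with a map $p^*A\to A'$. Write $\overline A=(A,p^*A)$. The functor $A\mapsto\overline A$ preserves finite limits and colimits. The object $O=(\emptyset,1)$ is subterminal, and $\cH_{/O}\simeq\cE$.

Call a map $(f,f'):(A,A')\to(\Gamma,\Gamma')$ \textbf{cartesian} if $p^*A\to p^*\Gamma\times_{\Gamma'}A'$ is invertible. Choose a standard universe of $\cE$, with classifier $\UU_\nu$, that contains $M\to1$ and the image under $p^*$ of the universal map over $\UU_\kappa$. This image is classified by a map $p^*\UU_\kappa\to\UU_\nu$. Let $\cW$ be the class of cartesian maps $(f,f')$ with $f$ relatively $\kappa$-compact and $f'$ relatively $\nu$-compact.

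\begin{lemma}\label{lem:glued}
$\cW$ is a closed universe. Its restriction to $\cH_{/O}$ is the standard universe $\UU_\nu$. The objects whose map to $1$ lies in $\cW$ are the $\overline A$ with $A\in\cC$.
\end{lemma}
\begin{proof}
The space of maps $(\Gamma,\Gamma')\to(\UU_\kappa,\UU_\nu)$ is
\[ \Map(\Gamma,\UU_\kappa)\times_{\Map(p^*\Gamma,\UU_\nu)}\Map(\Gamma',\UU_\nu), \]
which is the space of $\cW$-maps into $(\Gamma,\Gamma')$. So $\cW$ is a universe. The last two assertions follow from its definition.

Cartesian maps are closed under composition. They are also closed under fiberwise finite limits and colimits, since $p^*$ and pullback preserve these.

Let $(f,f')\in\cW$, and let $(Y,Y')$ lie over $(A,A')$. Cartesianness gives $f'^*p^*T\simeq p^*f^*T$ for every $T$ over $\Gamma$. Taking $T=f_*Y$, we obtain by adjunction a map $p^*f_*Y\to f'_*Y'$. For any $(T,T')$ over $(\Gamma,\Gamma')$, the space of maps into $(f_*Y,f'_*Y')$ over $(\Gamma,\Gamma')$ is then
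\[ \Map_{/A}(f^*T,Y)\times_{\Map_{/A'}(p^*f^*T,Y')}\Map_{/A'}(f'^*T',Y'). \]
This is the space of maps $(f^*T,f'^*T')\to(Y,Y')$ over $(A,A')$. Hence dependent products along maps in $\cW$ are computed componentwise. If $(Y,Y')$ is cartesian over $(A,A')$, then Lemma~\ref{lem:limit}(i) and the Beck--Chevalley condition give
\[ p^*f_*Y\simeq(p^*f)_*p^*Y\simeq p^*\Gamma\times_{\Gamma'}f'_*Y'. \]
So the dependent product is again cartesian.

It follows that the chains of \S\ref{sec:chains}, formed from $\cW$-small data, are computed componentwise and are cartesian at every stage. Take a stage at which they stop in $\cH$. By Lemma~\ref{lem:chains}(ii), the two components are then the corresponding W-types or localizations in $\cG$ and $\cE$.

Thus every type former yields a cartesian map whose components are given by the same type former. The components are small because $\UU_\kappa$ and $\UU_\nu$ are closed.
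\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the covering pair $\overline P\to\overline I$ and $\overline Q\to\overline{I'}$, which is $\cW$-small. Each of the three statements asserts the existence of a uniquely determined reflective subuniverse. So if one of them is valid, there is a global such subuniverse $\JJ$. By Lemma~\ref{lem:glued}, its unit at $\overline{X_0}$ has the form
\[ \overline{X_0}\to\JJ\overline{X_0}=\overline Y,\qquad Y\in\cC. \]

This unit is $\infty$-connected. In case (i) it is inverted by $\modal$ and $\dia$, so Lemma~\ref{lem:cover} applies. In cases (ii) and (iii) every $n$-type is $\JJ$-modal, so the unit is inverted by every truncation. Its first component $X_0\to Y$ is therefore $\infty$-connected in $\cG$.

Now work in the context $O$, that is, in $\cE$ with the universe $\UU_\nu$. Here $M$ is small. By Lemmas~\ref{lem:limit}(ii) and~\ref{lem:cover}, $M$ and all its iterated identity types are $\modal$-connected, $\dia$-connected and $\infty$-connected. Let $\NN$ be the nullification at this small family. It is an accessible lex modality, so it belongs to all six posets. It lies above $\modal$, above $\dia$, and above every truncation.

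In cases (i) and (ii) we conclude that $\JJ\le\NN$ in the context $O$, so $p^*Y$ is $M$-null. In case (iii), $p^*Y$ is $M$-null because it is hypercomplete. Either way we contradict Lemma~\ref{lem:limit}(iii).
\end{proof}

\begin{cor}
Each of the following is independent of homotopy type theory.
\begin{enumerate}
\item Any two topological modalities on a universe have a join in $\mathsf{Lex}$ (or in $\mathsf{Mdl}$, or in $\mathsf{RSU}$).
\item Hypercompletion exists on a universe.
\end{enumerate}
\end{cor}
\begin{proof}
Shulman's theorem \cite{Shu19} interprets homotopy type theory in any topos, using its sufficiently large standard universes. By univalence, the classifier of $\cW$ is a subobject of such a universe in $\cH$. It is therefore the subtype cut out by a predicate, and Lemma~\ref{lem:glued} says that the type formers preserve this predicate. Interpret the first universe by this subtype and the later ones by larger standard universes. By Theorem~\ref{thm:main}, neither statement is valid for the first universe.

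Both statements hold in the topos of spaces. There every type is hypercomplete, and every topological modality is the top or the bottom element.
\end{proof}

\begin{rmk}
The construction also confirms a suspicion expressed in \cite[\S3.3]{RSS}: the inclusion of topological modalities into $\mathsf{Lex}$ need not preserve binary joins. This already happens for the standard universe $\UU_\nu$ of $\cE$, which satisfies resizing. By Lemma~\ref{lem:cover}, the only topological upper bound of $\modal$ and $\dia$ is the top element. But $\NN$ is a strictly smaller upper bound in $\mathsf{Lex}$, because $p^*X_0$ is not $M$-null.
\end{rmk}

\section{Conclusion and outlook}

Joins of lex modalities can always be computed on truncated types, and in general they cannot be constructed on all types. The obstruction is a failure of invariance. The type formers are unaffected by the extension $p^*$, whereas being orthogonal to all jointly connected types is affected by it. The proof for W-types and localizations uses only that they are built, in fewer than $\kappa$ steps, from finite limits, colimits and dependent products. It applies equally to any further type former with such a description.

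Our model does not satisfy propositional resizing, since the proposition $O$ is not $\cW$-small. We do not know whether resizing, or excluded middle, suffices to construct hypercompletion. Nor do we know whether resizing suffices to construct the join of two topological modalities. It would also be useful to have an internal principle, valid for the standard universes of all Grothendieck $\infty$-toposes, from which all joins of small families of accessible modalities can be constructed.

\appendix
\section{Descent for ind-objects and pro-objects}\label{sec:descent}

Here $\kappa$ is any uncountable regular cardinal. Theorem~\ref{thm:ind} is close to results on higher geometric sheaves in \cite{Ste}, and Lemma~\ref{lem:approx} is a back-and-forth argument of the kind used in \cite{MP}. We include proofs of the precise forms that we need.

\begin{defn}
An $\infty$-category with finite limits and $\kappa$-small colimits is \textbf{$\kappa$-exact} if the following hold.
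\begin{itemize}
\item[(U)] $\kappa$-small colimits are stable under pullback.
\item[(D)] For every cartesian transformation $Y\to Z$ of $\kappa$-small diagrams, the maps $Y_k\to Z_k\times_{\colim Z}\colim Y$ are invertible.
\item[(S)] Sequential colimits commute with pullbacks.
\end{itemize}
\end{defn}

A full subcategory of a topos, or of a $\kappa$-exact category, is $\kappa$-exact if it is closed under finite limits and $\kappa$-small colimits. This applies to $\cF_0$ with the cardinal $\omega_1$, and to $\cC$ and $\cD$ with the inaccessible $\kappa$.

Let $\cB$ be small with $\kappa$-small colimits, and put $\cA=\Ind_\kappa(\cB)$. Recall from \cite[\S5.3]{HTT} that $\cA$ is presentable, that $\kappa$-filtered colimits commute with $\kappa$-small limits in it, and that $\cB\subseteq\cA$ preserves $\kappa$-small colimits and all limits. For $\kappa$-small $K$ we have $\Fun(K,\cA)=\Ind_\kappa\Fun(K,\cB)$. Indeed, $\cB$-valued diagrams are $\kappa$-compact \cite[Proposition 5.3.4.13]{HTT}, and they include the left Kan extensions of objects of $\cB$ from the vertices of $K$, which generate.

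\begin{lemma}\label{lem:approx}
Suppose that $a:K\to\cA$ takes a given $\kappa$-small set of squares in $K$ to pushouts. Then $a$ is a $\kappa$-filtered colimit of $\cB$-valued diagrams that do the same. The corresponding statement for pullbacks holds if $\cB$ has pullbacks and satisfies \textup{(S)}.
\end{lemma}
\begin{proof}
For a square $s$ in the given set and a diagram $b$, let $\tau_s(b)$ be the comparison map out of the pushout, respectively into the pullback. As a functor into $\Fun(\Delta^1,\cA)$, it preserves $\kappa$-filtered colimits, $\cB$-valued diagrams, and sequential colimits of $\cB$-valued diagrams.

The category $L=\Fun(K,\cB)_{/a}$ is $\kappa$-filtered, has colimit $a$, and admits sequential colimits. Let $b\in L$, and let $v$ be the codomain of $\tau_s(b)$. Since $\tau_s(a)$ is invertible, the map $\tau_s(b)\to\tau_s(a)$ factors through $\tau_s(b)\to\mathrm{id}_v$. Both $\tau_s(b)$ and $\mathrm{id}_v$ are $\kappa$-compact arrows. Hence there is a map $b\to b'$ in $L$ such that $\tau_s(b)\to\tau_s(b')$ already factors through $\mathrm{id}_v$. As $L$ is $\kappa$-filtered, one $b'$ serves for all $s$.

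Iterate this step, and let $b_\omega\in L$ be the colimit of the resulting sequence. Each $\tau_s(b_\omega)$ is a sequential colimit of invertible arrows, and so is invertible. Thus every object of $L$ maps to a diagram of the required kind. These diagrams therefore form a cofinal $\kappa$-filtered full subcategory of $L$.
\end{proof}

\begin{thm}\label{thm:ind}
If $\cB$ is small and $\kappa$-exact, then $\Ind_\kappa(\cB)$ is a topos. The inclusion of $\cB$ preserves those dependent products that exist in $\cB$.
\end{thm}
\begin{proof}
A presentable $\infty$-category $\cA$ is a topos just when $Z\mapsto\cA_{/Z}$ takes colimits to limits \cite[Theorem 6.1.3.9]{HTT}. It suffices to check this for $\kappa$-small and for $\kappa$-filtered colimits. For each shape of colimit, the condition amounts to (U) and (D) for that shape.

For $\kappa$-filtered colimits, (U) holds because they commute with pullbacks. So does (D), since
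\[ Z_k\times_{\colim Z}\colim Y\simeq\colim_{k\to l}\,Z_k\times_{Z_l}Y_l\simeq Y_k. \]

For $\kappa$-small colimits, the data in (U) and (D) form $\kappa$-small diagrams. Write them as $\kappa$-filtered colimits of data of the same kind in $\cB$, using Lemma~\ref{lem:approx} in the case of (D) to keep the transformations cartesian. The comparison maps commute with $\kappa$-filtered colimits and are invertible in $\cB$. So they are invertible in $\cA$.

Finally, the universal property of a dependent product extends from test objects in $\cB$ to all test objects, because pullback preserves colimits.
\end{proof}

\begin{thm}\label{thm:pro}
If $\cC$ is small, $\kappa$-exact and has $\kappa$-small limits, then $\Pro_\kappa(\cC)$ is $\kappa$-exact. For $\kappa$-filtered $L$, the limit functor $\Fun(L\op,\cC)\to\Pro_\kappa(\cC)$ preserves finite limits and $\kappa$-small colimits.
\end{thm}
\begin{proof}
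Apply the facts recalled above to $\cB=\cC\op$. They say that $\cC\subseteq\Pro_\kappa(\cC)$ preserves $\kappa$-small limits and colimits, and that $\kappa$-cofiltered limits in $\Pro_\kappa(\cC)$ commute with $\kappa$-small colimits. This gives the second assertion.

The data in (U), (D) and (S) are $\kappa$-cofiltered limits of data of the same kind in $\cC$. For (D) we use the pushout case of Lemma~\ref{lem:approx} in $\Ind_\kappa(\cC\op)$. Each comparison map is built from finite limits and $\kappa$-small colimits. It is therefore the limit of the corresponding comparison maps in $\cC$, which are invertible.
\end{proof}

\begin{thebibliography}{ABFJ23}

\bibitem[AB24]{AB}
M.~Anel and R.~Barton.
Choice axioms and Postnikov completeness.
arXiv:2403.19772, 2024.

\bibitem[ABFJ22]{ABFJ1}
M.~Anel, G.~Biedermann, E.~Finster, and A.~Joyal.
Left-exact localizations of $\infty$-topoi I: Higher sheaves.
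\emph{Adv. Math.}, 400, 2022.

\bibitem[ABFJ23]{ABFJ3}
M.~Anel, G.~Biedermann, E.~Finster, and A.~Joyal.
Left-exact localizations of $\infty$-topoi III: The acyclic product.
arXiv:2308.15573, 2023.

\bibitem[Ad\'a74]{Ada}
J.~Ad\'amek.
Free algebras and automata realizations in the language of categories.
\emph{Comment. Math. Univ. Carolinae}, 15:589--602, 1974.

\bibitem[Bau14]{Bau}
T.~Bauer.
Bousfield localization and the Hasse square.
In \emph{Topological Modular Forms}. Amer. Math. Soc., 2014.

\bibitem[BS15]{BS}
B.~Bhatt and P.~Scholze.
The pro-\'etale topology for schemes.
\emph{Ast\'erisque}, 369:99--201, 2015.

\bibitem[DD77]{DD}
E.~Dror and W.~G. Dwyer.
A long homology localization tower.
\emph{Comment. Math. Helv.}, 52:185--210, 1977.

\bibitem[DL07]{DL}
B.~Day and S.~Lack.
Limits of small functors.
\emph{J. Pure Appl. Algebra}, 210:651--663, 2007.

\bibitem[Lur09]{HTT}
J.~Lurie.
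\emph{Higher Topos Theory}.
Princeton University Press, 2009.

\bibitem[Lur17]{HA}
J.~Lurie.
\emph{Higher Algebra}. 2017.

\bibitem[Mil26]{Mil}
O.~Milner.
Choice principles and hypercompletion in HoTT.
In \emph{TYPES 2025}, LIPIcs 384, pages 1:1--1:14, 2026.

\bibitem[MP89]{MP}
M.~Makkai and R.~Par\'e.
\emph{Accessible Categories: The Foundations of Categorical Model Theory}.
Contemp. Math. 104. Amer. Math. Soc., 1989.

\bibitem[RSS20]{RSS}
E.~Rijke, M.~Shulman, and B.~Spitters.
Modalities in homotopy type theory.
\emph{Log. Methods Comput. Sci.}, 16(1):2:1--2:79, 2020.

\bibitem[Shu15]{Shu15}
M.~Shulman.
Univalence for inverse diagrams and homotopy canonicity.
\emph{Math. Structures Comput. Sci.}, 25:1203--1277, 2015.

\bibitem[Shu19]{Shu19}
M.~Shulman.
All $(\infty,1)$-toposes have strict univalent universes.
arXiv:1904.07004, 2019.

\bibitem[Ste22]{Ste}
R.~Stenzel.
Higher geometric sheaf theories.
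Preprint, 2022.

\bibitem[Uem26]{Uem}
T.~Uemura.
Homotopy type theory as a language for diagrams of $\infty$-logoses.
\emph{Log. Methods Comput. Sci.}, 22(1):25, 2026.

\bibitem[Uni13]{Book}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
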